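\documentclass[10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\renewcommand{\thesection}{\Roman{section}}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\relto}{\nrightarrow}
\newcommand{\fl}[1]{\widehat{#1}}
\newcommand{\safe}{\mathrel{\vartriangleleft}}
\newcommand{\pre}{\preccurlyeq}
\newcommand{\sq}{\sqsubseteq}
\newcommand{\nul}{\sqsubseteq_{\mathrm{null}}}
\newcommand{\Barr}{\overline{F}}
\newcommand{\M}{\mathcal{M}}

\title{When Does a Set Functor Have a\\ Greatest Normal Lax Extension?}
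\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A normal lax extension of a set functor provides a sound, complete and compositional notion of simulation for its coalgebras, and a greatest one provides the most permissive such notion. Goncharov, Hofmann, Nora, Schr\"oder and Wild proved that a greatest normal lax extension exists if the functor preserves inverse images. We replace this hypothesis by an exact one. Specifically, (i)~we define an explicit \emph{contextual relator} and show that a finitary functor with a normal lax extension has a greatest one if and only if this relator is a lax extension, in which case the two coincide. The condition is sufficient for all set functors, and necessary for all functors whose elements are separated by maps into finite sets. (ii)~For the latter functors, we characterize maximality and uniqueness of normal lax extensions. (iii)~We show that necessity fails for some countably accessible functor. In a case study, we prove that the monotone neighbourhood functor has exactly four maximal normal lax extensions, and we determine which of its submonads have a greatest one.
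\end{abstract}

\section{Introduction}

Universal coalgebra~\cite{Rutten} describes a type of state-based system by a set functor~$F$. To compare states by simulations, one has to let $F$ act on relations. \emph{Normal lax extensions} do this in such a way that simulations compose and similarity coincides with behavioural equivalence~\cite{MV,Relators}. A functor can have many normal lax extensions. Larger ones accept more relations as simulations, and so allow smaller certificates of equivalence. It is therefore natural to ask for a greatest one.

Goncharov, Hofmann, Nora, Schr\"oder and Wild~\cite[Theorem~IV.12]{Relators} proved that a greatest normal lax extension exists whenever $F$ preserves inverse images. They asked for further sufficient conditions, naming weak preservation of 1/4-iso and 4/4-epi pullbacks as a candidate, and they asked when normal lax extensions are unique. Their hypothesis excludes, for instance, the monotone neighbourhood functor and the clique functor.

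We approach the problem from above. Let $F$ have a normal lax extension, and let $L_0$ be the least one. Define the \emph{contextual relator} $C$ by
\begin{equation}\label{eq:context}
 u\mathrel{Cr}v \iff
 \bigl(\,a\mathrel{L_0r_1}u,\quad v\mathrel{L_0r_2}b\quad\text{and}\quad r_2\cdot r\cdot r_1\le 1
 \quad\text{always imply}\quad a=b\,\bigr).
\end{equation}
Thus $C$ contains those pairs that do not contradict normality when they are used \emph{once}. It bounds every normal lax extension. A lax extension must also tolerate repeated use of its pairs, so there is no evident reason for a greatest one to reach this bound. Our main result is that for finitary functors, and many others, it always does. Our contributions are the following.

\begin{itemize}
\item If $C$ is a lax extension, then it is the greatest normal one. Conversely, if $F$ is \emph{finitely separable} and has a greatest normal lax extension, then $C$ is a lax extension (Theorem~\ref{thm:main}). Finite separability means that distinct elements of $FX$ can be distinguished by a map from $X$ into a finite set. It covers finitary functors as well as the powerset, distribution and monotone neighbourhood functors.
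\item A finitely separable functor has exactly one normal lax extension iff $L_0$ is normal and $L_0=C$. There is a similar description of the maximal normal lax extensions (Corollary~\ref{cor:unique}).
\item For arbitrary functors, we derive two easily checked sufficient conditions (Corollary~\ref{cor:sufficient}). The first is strictly weaker than preservation of inverse images.
\item Finite separability cannot be dropped from the converse: some countably accessible functor has a greatest normal lax extension strictly below~$C$ (Theorem~\ref{thm:sharp}). For arbitrary functors, the only exact criterion that we give involves chains of unbounded length (Corollary~\ref{cor:general}).
\item The monotone neighbourhood functor has exactly four maximal normal lax extensions (Theorem~\ref{thm:four}). In particular, the candidate condition above is not sufficient. A submonad of this functor has a greatest normal lax extension iff it omits binary conjunction or binary disjunction (Corollary~\ref{cor:submonad}).
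\end{itemize}

\paragraph{Related work.}
The closest work is~\cite{Relators}, together with its predecessor~\cite{Where}, which studies the existence of normal lax extensions and expresses it by a condition on chains of relations. Proposition~\ref{prop:consistent} is a variant of that condition. Lax extensions as a basis for simulation are studied by Levy~\cite{Levy} and by Marti and Venema~\cite{MV}. Our way of building them in Lemma~\ref{lem:K} is a two-valued form of the Kantorovich construction~\cite{Baldan,WS,Pointfree}, and the preorder in Corollary~\ref{cor:least} is familiar from the posetification of functors~\cite{BKV}. Formula~\eqref{eq:context} is modelled on contextual preorders in program semantics (e.g.~\cite{Lassen}). The use of characteristic maps to test preservation of inverse images goes back to Gumm and Schr\"oder~\cite{GS}. Schoen~\cite{Schoen} determined the \emph{least} lax extension of the monotone neighbourhood functor, and we use this result in the case study. Uniqueness of \emph{strict} extensions is a different problem, recently treated in~\cite{Only}.

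\section{Preliminaries: Lax Extensions and Separation}

Throughout, $F$ is an endofunctor on the category of sets. For $f\colon X\to Y$ and $u\in FX$, we abbreviate $Ff(u)$ to~$fu$. We write $r\colon X\relto Y$ for a relation, $r^\circ$ for its converse, and $r_2\cdot r_1$ for the composite in which $r_1$ is applied first. Relations are ordered by inclusion, and maps are identified with their graphs.

A \emph{relator} $L$ assigns to each $r\colon X\relto Y$ a relation $Lr\colon FX\relto FY$, monotonically in~$r$. It is a \emph{lax extension} if
\[
 Lr_2\cdot Lr_1\le L(r_2\cdot r_1),\qquad Ff\le Lf,\qquad (Ff)^\circ\le L(f^\circ)
\]
for all composable relations $r_1,r_2$ and all maps~$f$. It is \emph{normal} if $L1_X=1_{FX}$ for all~$X$, and \emph{symmetric} if $L(r^\circ)=(Lr)^\circ$ for all~$r$. Relators are ordered pointwise. An \emph{$L$-simulation} between coalgebras $\alpha\colon X\to FX$ and $\beta\colon Y\to FY$ is a relation $r$ with $r\le\beta^\circ\cdot Lr\cdot\alpha$.

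We use the following standard facts (see~\cite{Where}). Every lax extension $L$ satisfies
\begin{equation}\label{eq:nat}
 L(g^\circ\cdot r\cdot f)=(Fg)^\circ\cdot Lr\cdot Ff .
\end{equation}
Hence, if $x\mathrel{r}y$ implies $f(x)\mathrel{r'}g(y)$, then $u\mathrel{Lr}v$ implies $fu\mathrel{Lr'}gv$. Every lax extension lies above the \emph{Barr relator}~\cite{Barr}, given by $\Barr r=F\pi_2\cdot(F\pi_1)^\circ$ for the projections $\pi_1,\pi_2$ of~$r$. There is a least lax extension~$L_0$, which is normal as soon as some lax extension is.

A functor with a normal lax extension preserves injections, by~\eqref{eq:nat} applied to $i^\circ\cdot i=1$. \emph{We therefore assume that $F$ preserves injections}, and regard $FA$ as a subset of $FX$ for $A\subseteq X$. The functor \emph{preserves inverse images} if $fu\in FB$ implies $u\in F(f^{-1}[B])$.

\begin{lemma}\label{lem:difun}
Let $F$ have a normal lax extension. Let $A,B\subseteq W$, and let $f\colon A\to Z$ and $g\colon B\to Z$ be such that $f(x)=g(y)$ implies $x=y$. Then $fu=gv$ implies $u=v$, for $u\in FA$ and $v\in FB$.
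\end{lemma}
\begin{proof}
We have $g^\circ\cdot f\le j^\circ\cdot i$ for the inclusions $i,j$ of $A,B$ into~$W$. Apply a normal lax extension and~\eqref{eq:nat}.
\end{proof}

\begin{definition}
The functor $F$ is \emph{finitely separable} if for all $X$ and all distinct $u,v\in FX$, there is a map $f$ from $X$ to a finite set $Z$ with $fu\ne fv$. If a fixed set $Z$ always suffices, we say that $Z$ \emph{separates}~$F$.
\end{definition}

Finite separability is the condition under which $F$ has a separating set of finitary predicate liftings~\cite{Schroeder}. Finitary functors satisfy it: retract $X$ onto a finite subset $A$ with $u,v\in FA$. The set $2=\{0,1\}$ separates the powerset, distribution, exponential and monotone neighbourhood functors. The property is inherited by subfunctors, products and coproducts.

\section{Lax Extensions Induced by Preorders}

For a set $X$, let $\fl X=X+\{\bot,\top\}$ be the complete lattice with bounds $\bot,\top$ in which $X$ is an antichain. We denote its order by $\le_X$, or just by~$\le$. A \emph{substitution} is a monotone map $\fl X\to\fl Y$. Every map that preserves $\bot$ and $\top$ is a substitution. A family $\sq$ of relations on sets of the form $F\fl X$ is \emph{stable} if $p\sq q$ implies $hp\sq hq$ for all substitutions $h$ between the lattices concerned.

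Every lax extension $L$ yields a stable family of preorders
\[
 {\pre_L}=L(\le_X)\qquad\text{on } F\fl X ,
\]
and these preorders contain $\Barr(\le_X)$.

\begin{definition}
An element of $F\fl X$ is a \emph{source} if it lies in $F(X+\{\top\})$, and a \emph{sink} if it lies in $F(X+\{\bot\})$.
\end{definition}

Elements of $FX$ are both sources and sinks.

\begin{lemma}\label{lem:sourcesink}
If $L$ is a normal lax extension, $s$ is a source, $t$ is a sink and $s\pre_L t$, then $s=t$.
\end{lemma}
\begin{proof}
If $\bot\neq x\le y\ne\top$, then $x=y$. So $j^\circ\cdot{\le}\cdot i=j^\circ\cdot i$ for the inclusions $i,j$ of $X+\{\top\}$ and $X+\{\bot\}$ into~$\fl X$. Apply~\eqref{eq:nat}.
\end{proof}

We can also pass from preorders back to lax extensions. Let $\mathcal X$ be a class of sets, and let $\sq$ consist of a relation on $F\fl X$ for each $X\in\mathcal X$. A \emph{test} for $r\colon U\relto V$ is a pair of maps $f\colon U\to\fl X$, $g\colon V\to\fl X$, with $X\in\mathcal X$, such that $x\mathrel ry$ implies $f(x)\le g(y)$. Define a relator $K_\sq$ by
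\[
 u\mathrel{K_\sq r}v\iff fu\sq gv\ \text{ for all tests $(f,g)$ for $r$}.
\]
Unless stated otherwise, $\mathcal X$ is the class of all sets.

\begin{lemma}\label{lem:K}
The following hold, where $X$ ranges over $\mathcal X$.
\begin{enumerate}
\item If $L$ is a lax extension with ${\pre_L}\subseteq{\sq}$ on each $F\fl X$, then $L\le K_\sq$.
\item If $\sq$ consists of preorders containing $\Barr(\le_X)$, then $K_\sq$ is a lax extension. It is normal if, in addition, $\sq$ restricts to equality on each $FX$, and $\mathcal X$ is the class of all sets or contains a set that separates~$F$.
\item If $\sq$ is stable and closed under composition with $\Barr(\le_X)$ on both sides, then $K_\sq(\le_X)={\sq}$.
\end{enumerate}
\end{lemma}
\begin{proof}
The first claim follows from~\eqref{eq:nat}. For the others, note that
\begin{equation}\label{eq:pointwise}
 f\le g \text{ pointwise}\quad\text{implies}\quad fu\mathrel{\Barr(\le)}gu,
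\end{equation}
as witnessed by $\langle f,g\rangle u$.

For the second claim, let $e$ be a map. A test for $e$ satisfies $f\le g\cdot e$, and a test for $e^\circ$ satisfies $f\cdot e\le g$. So~\eqref{eq:pointwise} gives $Fe\le K_\sq e$ and $(Fe)^\circ\le K_\sq(e^\circ)$. Given a test $(f,g)$ for $r_2\cdot r_1$, put $m(y)=\bigvee\{f(x)\mid x\mathrel{r_1}y\}$. Then $(f,m)$ is a test for $r_1$ and $(m,g)$ is a test for~$r_2$, so transitivity of $\sq$ gives lax preservation of composition. Under the additional hypotheses, $u\mathrel{K_\sq 1_U}v$ implies $fu=fv$ for all $f\colon U\to X$, and hence $u=v$.

For the third claim, the test $(1,1)$ shows $K_\sq(\le_X)\subseteq{\sq}$. Conversely, let $p\sq q$, and let $(f,g)$ be a test for~$\le_X$. Then $m(y)=\bigvee_{x\le y}f(x)$ defines a substitution with $f\le m\le g$. Hence $fp\mathrel{\Barr(\le)}mp\sq mq\mathrel{\Barr(\le)}gq$, and so $fp\sq gq$.
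\end{proof}

\begin{corollary}\label{cor:least}
The preorder $\pre_{L_0}$ is the transitive closure of $\Barr(\le_X)$.
\end{corollary}
\begin{proof}
The transitive closures form a stable family $\sq$ of preorders contained in $\pre_{L_0}$. The reverse inclusion follows from $L_0\le K_\sq$ and Lemma~\ref{lem:K}(3).
\end{proof}

From now on, we fix a normal lax extension $L$ and write $\pre$ for $\pre_L$. We study the normal lax extensions above~$L$. For $L=L_0$, these are all normal lax extensions. Call a pair $(p,q)$ in $F\fl X$ \emph{consistent} if $p\pre_{L'}q$ for some normal lax extension $L'\ge L$.

\begin{proposition}\label{prop:consistent}
A pair $(p,q)$ in $F\fl X$ is consistent iff $s=t$ holds in every chain
\begin{equation}\label{eq:chain}
 s\pre h_1p,\qquad h_1q\pre h_2p,\qquad\dots,\qquad h_{k-1}q\pre h_kp,\qquad h_kq\pre t
\end{equation}
with $k\ge1$, substitutions $h_1,\dots,h_k\colon\fl X\to\fl Y$, a source $s$ and a sink~$t$.
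\end{proposition}
\begin{proof}
If $L'$ witnesses consistency, then~\eqref{eq:chain} gives $s\pre_{L'}t$, and Lemma~\ref{lem:sourcesink} applies. Conversely, let $\sq$ be the least preorder on $F\fl Y$ that contains $\pre$ and all pairs $(hp,hq)$ for substitutions $h\colon\fl X\to\fl Y$. These preorders form a stable family. They restrict to equality on $FY$ by the hypothesis and Lemma~\ref{lem:sourcesink}. By Lemma~\ref{lem:K}, we can take $L'=K_\sq$.
\end{proof}

\begin{corollary}\label{cor:general}
There is a greatest normal lax extension above $L$ iff consistency is a transitive relation on every $F\fl X$.
\end{corollary}
\begin{proof}
If $G$ is the greatest one, then consistency is the relation $\pre_G$. If consistency is transitive, take it as $\sq$ in Lemma~\ref{lem:K}(1,2).
\end{proof}

\section{The Greatest Normal Lax Extension}

Corollary~\ref{cor:general} does little more than restate the problem, because it refers to chains~\eqref{eq:chain} of all lengths. We now show that for finitely separable functors, only chains with $k=1$ need to be considered.

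\begin{definition}
A pair $(p,q)$ in $F\fl X$ is \emph{safe}, written $p\safe q$, if $s\pre hp$ and $hq\pre t$ imply $s=t$, for every substitution $h\colon\fl X\to\fl Y$, source $s$ and sink~$t$. The \emph{contextual relator} of $L$ is $C_L=K_{\safe}$.
\end{definition}

The following properties are immediate from the definition, stability of $\pre$, and Lemma~\ref{lem:sourcesink}.
\begin{enumerate}
\item[(S1)] The family $\safe$ is stable.
\item[(S2)] If $p'\pre p\safe q\pre q'$, then $p'\safe q'$.
\item[(S3)] If $s\safe t$ for a source $s$ and a sink $t$, then $s=t$.
\item[(S4)] We have ${\pre_{L'}}\subseteq{\safe}$ for every normal lax extension $L'\ge L$. In particular, $\safe$ is reflexive.
\end{enumerate}
By Lemma~\ref{lem:K}, it follows that $C_L(\le_X)={\safe}$, and that $L'\le C_L$ for every normal lax extension $L'\geq L$. We check that $C_{L_0}$ is the relator of~\eqref{eq:context}.

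\begin{proposition}
Let $r\colon U\relto V$. Then $u\mathrel{C_Lr}v$ iff $a=b$ holds whenever $a\mathrel{Lr_1}u$ and $v\mathrel{Lr_2}b$ for relations $r_1\colon Z\relto U$ and $r_2\colon V\relto Z$ with $r_2\cdot r\cdot r_1\le1_Z$.
\end{proposition}
\begin{proof}
Let $u\mathrel{C_Lr}v$, and let $r_1,r_2,a,b$ be as stated. The maps $f(x)=\bigvee\{z\mid z\mathrel{r_1}x\}$ and $g(y)=\bigwedge\{z\mid y\mathrel{r_2}z\}$ into $\fl Z$ form a test for~$r$. Thus $a\pre fu\safe gv\pre b$, and so $a=b$.

For the converse, note that tests are closed under composition with substitutions. So let $(f,g)$ be a test into $\fl Y$, with $s\pre fu$ and $gv\pre t$ for a source $s$ and a sink $t$; we must show $s=t$. Take $Z=\fl Y$. Let $z\mathrel{r_1}x$ mean $\bot\ne z\le f(x)$, and let $y\mathrel{r_2}z$ mean $g(y)\le z\ne\top$. Then $r_2\cdot r\cdot r_1\le1_Z$. By~\eqref{eq:nat}, we have $s\mathrel{Lr_1}u$ and $v\mathrel{Lr_2}t$, so $s=t$.
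\end{proof}

The obstruction to a greatest extension will be the following configuration.

\begin{definition}
A \emph{conflict} over $X$ is a triple $(a,v,b)$ in $F\fl X$ such that $a$ is a source, $b$ is a sink, $a\safe v\safe b$, and $a\ne b$.
\end{definition}

\begin{lemma}\label{lem:conflict}\leavevmode
\begin{enumerate}
\item If $p\safe m\safe q$ but not $p\safe q$, then there is a conflict $(s,hm,t)$ for some substitution~$h$.
\item If $(s,m,t)$ is a conflict over $Y$ and $m\in F\fl{Y_0}$ with $Y_0\subseteq Y$, then there is a conflict over~$Y_0$.
\item There is no conflict over a set with at most one element.
\item If $(a,v,b)$ is a conflict over $X$ and $f\colon\fl X\to Z$ is a map with $fa\ne fb$, then there is a conflict over~$Z$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) There are a substitution $h$, a source $s$ and a sink $t\ne s$ with $s\pre hp\safe hm\safe hq\pre t$. Apply~(S2).

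(2) Let $f,g\colon\fl Y\to\fl{Y_0}$ fix $\fl{Y_0}$ and send all other points to $\top$ and to $\bot$, respectively. Then $fs$ is a source, $gt$ is a sink, and $fs\safe m\safe gt$. If $f(x)=g(y)$ with $x\ne\bot$ and $y\ne\top$, then $x=y$. So $fs\neq gt$ by Lemma~\ref{lem:difun}.

(3) A conflict over $\emptyset$ yields one over a singleton by inclusion. So let $(a,v,b)$ be a conflict over $\{x\}$. Let $h$ send $\bot$ to $x$ and fix $x$ and~$\top$. Then $a=ha\safe hv\safe hb$, where $hv$ is a source and $hb\in F\{x\}$. Two applications of~(S3) give $hv=hb$ and then $a=hb$. Thus $a\in F\{x\}$. Dually, $b=h'a$, where $h'$ sends $\top$ to $x$ and fixes $x$ and~$\bot$. But $h'a=a$, a contradiction.

(4) Let $h\colon\fl X\to\fl Z$ preserve the bounds and agree with $f$ on~$X$. It preserves sources and sinks. Since $f$ factors through~$h$, we have $ha\ne hb$. So $(ha,hv,hb)$ is a conflict.
\end{proof}

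The next proposition is the main step. Its proof shortens a chain~\eqref{eq:chain} in one of two ways. If the chain passes through a source, it can be split there. Otherwise its intermediate elements involve too few points to take part in a conflict.

\begin{proposition}\label{prop:minimal}
Let $(a,v,b)$ be a conflict over a finite set $X$, and suppose that there is no conflict over a smaller set. Then both $(a,v)$ and $(v,b)$ are consistent.
\end{proposition}
\begin{proof}
Put $n=|X|$, so $n\ge2$ by Lemma~\ref{lem:conflict}(3). Call $m\in F\fl Y$ \emph{small} if $m\in F\fl{Y_0}$ for some $Y_0\subseteq Y$ with $|Y_0|<n$.

Consider a substitution $h\colon\fl Y\to\fl Z$. If $h$ does not preserve both bounds, then its image contains at most one point of~$Z$, so that every element $hm$ is small. If $h$ preserves both bounds, then $h[\fl{Y_0}]$ contains at most $|Y_0|$ points of~$Z$. In either case, $h$ preserves smallness. By Lemma~\ref{lem:conflict}(1,2) and the choice of~$X$, we conclude that
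\begin{equation}\label{eq:cut}
 p\safe m\safe q\ \text{ with $m$ small}\qquad\text{implies}\qquad p\safe q.
\end{equation}

Next, for every substitution $h\colon\fl X\to\fl Y$, \emph{the element $ha$ is a source or is small}. Indeed, we may assume that $h$ preserves the bounds. If it sends no point of $X$ to $\bot$, then $ha$ is a source. Otherwise its image contains at most $n-1$ points of~$Y$. Dually, $hb$ is a sink or is small.

We now verify the condition of Proposition~\ref{prop:consistent} for $(a,v)$, by induction on~$k$. Consider a chain
\[
 s\pre h_1a,\qquad h_1v\pre h_2a,\qquad\dots,\qquad h_kv\pre t .
\]
For $k=1$, we have $s=t$ because $a\safe v$. Let $k>1$, and suppose first that $h_ia$ is a source for some $i\ge2$. The induction hypothesis for $h_i,\dots,h_k$ gives $h_ia=t$. Thus $h_{i-1}v\pre t$, and the induction hypothesis for $h_1,\dots,h_{i-1}$ gives $s=t$. In the remaining case, $h_2a,\dots,h_ka$ are all small. By (S1) and~(S2),
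\[
 s\safe h_2a\safe\dots\safe h_ka\safe t .
\]
Repeated use of~\eqref{eq:cut} gives $s\safe t$, so $s=t$ by~(S3).

For $(v,b)$, consider a chain $s\pre h_1v$, $h_1b\pre h_2v$, \dots, $h_kb\pre t$. If $h_ib$ is a sink for some $i<k$, then induction gives first $s=h_ib$ and then $s=t$. Otherwise $s\safe h_1b\safe\dots\safe h_{k-1}b\safe t$ with small intermediate elements, and again $s=t$.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{thm:main}
Let $L$ be a normal lax extension of a set functor $F$, for instance the least one. Consider the following conditions.
\begin{enumerate}
\item[(i)] The contextual relator $C_L$ is a lax extension.
\item[(ii)] There is no conflict.
\item[(iii)] There is a greatest normal lax extension above $L$.
\item[(iv)] For all normal lax extensions $L_1,L_2\ge L$, if $r_2\cdot r_1\le1_Z$, then $L_2r_2\cdot L_1r_1\le1_{FZ}$.
\item[(v)] There is no conflict over a finite set.
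\end{enumerate}
Then $\text{(i)}\Leftrightarrow\text{(ii)}\Rightarrow\text{(iii)}\Rightarrow\text{(iv)}\Rightarrow\text{(v)}$, and under \textup{(i)} the greatest normal lax extension above $L$ is~$C_L$. If $F$ is finitely separable, in particular if it is finitary, then all five conditions are equivalent.
\end{theorem}
\begin{proof}
(i)$\Rightarrow$(ii). The relation ${\safe}=C_L(\le)$ is transitive, so (S3) excludes conflicts.

(ii)$\Rightarrow$(i),(iii). By Lemma~\ref{lem:conflict}(1), $\safe$ is transitive. By (S4) and~(S3), it is a preorder that contains $\Barr(\le_X)$ and restricts to equality on~$FX$. So $C_L$ is a normal lax extension by Lemma~\ref{lem:K}(2). We have seen that it bounds all normal lax extensions above~$L$.

(iii)$\Rightarrow$(iv). If $G$ is the greatest one, then $L_2r_2\cdot L_1r_1\le G(r_2\cdot r_1)\le1_{FZ}$.

(iv)$\Rightarrow$(v). Suppose that (v) fails, and choose a conflict $(a,v,b)$ over a set $X$ of least size. By Proposition~\ref{prop:minimal}, there are normal lax extensions $L_1,L_2\ge L$ with $a\pre_{L_1}v\pre_{L_2}b$. On $Z=\fl X$, put
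\[
 r_1=\{(x,y)\mid\bot\ne x\le y\},\qquad r_2=\{(y,z)\mid y\le z\ne\top\}.
\]
Then $r_2\cdot r_1\le1_Z$. Since $a$ is a source and $b$ is a sink, \eqref{eq:nat} gives $a\mathrel{L_1r_1}v\mathrel{L_2r_2}b$. As $a\ne b$, condition~(iv) fails.

Finally, if $F$ is finitely separable, then (v) implies (ii) by Lemma~\ref{lem:conflict}(4).
\end{proof}

\begin{corollary}\label{cor:unique}
Let $F$ be finitely separable. A normal lax extension $L$ of $F$ is maximal iff $L=C_L$. In particular, $F$ has exactly one normal lax extension iff $L_0$ is normal and $L_0=C_{L_0}$.
\end{corollary}
\begin{proof}
Maximality says that $L$ is the greatest normal lax extension above~$L$. Apply Theorem~\ref{thm:main}.
\end{proof}

\begin{remark}
If a set $Z$ with $n$ elements separates $F$, then it suffices to look for conflicts over~$Z$. By the argument for Lemma~\ref{lem:conflict}(4), safety on $F\fl Z$ need only be tested with substitutions $\fl Z\to\fl Z$. The relation $\le_Z$ has $3n+3$ elements. So by Corollary~\ref{cor:least}, the criterion for $L=L_0$ only involves the restriction of $F$ to sets of size at most $3n+3$. It is a finite check when $F$ preserves finite sets.
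\end{remark}

Some hypothesis is needed for the equivalence in Theorem~\ref{thm:main}. We prove the following in the appendix.

\begin{theorem}\label{thm:sharp}
There is an $\aleph_1$-accessible set functor that has a greatest normal lax extension, although $C_{L_0}$ is not a lax extension.
\end{theorem}

We turn to sufficient conditions that do not mention safety. Let $\chi_A\colon X\to2$ be the characteristic map of $A\subseteq X$. We call $A$ \emph{null} for $u\in FX$ if $\chi_Au\in F\{0\}$. This holds if $u\in F(X\setminus A)$, and the converse is true when $F$ preserves inverse images. A set $B$ is null for $fu$ iff $f^{-1}[B]$ is null for~$u$. For $p,q\in F\fl X$, write $p\nul q$ if
\begin{itemize}
\item $p$ and $q$ have the same image in $F1$,
\item every up-set that is null for $q$ is null for $p$, and
\item every down-set that is null for $p$ is null for $q$.
\end{itemize}
This is a stable family of preorders.

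\begin{lemma}\label{lem:null}
We have ${\safe}\subseteq{\nul}$. If $a\nul b$ for a source $a$ and a sink $b$, then $a$ and $b$ have the same null sets.
\end{lemma}
\begin{proof}
Let $1=\{*\}$, and let $h_A$ be the map into $\fl1$ with value $\top$ on $A$ and $*$ elsewhere. Suppose $p\safe q$. Applying (S1) and (S3) to $h_\emptyset$ gives the first clause. If an up-set $A$ is null for $q$, then $h_A$ is a substitution, $h_Ap$ is a source, and $h_Aq\in F1$. Hence $h_Ap=h_Aq$, so $A$ is null for~$p$. Down-sets are treated dually.

Subsets of null sets are null. Indeed, if $B\subseteq A$ and $A$ is null for $u$, then $h_Bu\pre h_Au\in F1$ by~\eqref{eq:pointwise}, and Lemma~\ref{lem:sourcesink} applies. Now let $a\nul b$ be as stated. Whether a set is null for $a$ does not depend on whether it contains~$\bot$, and likewise for $b$ and~$\top$. For $A\subseteq X$, each of the following statements therefore implies the next, cyclically:
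\[
 A\text{ is null for }a;\quad A\cup\{\bot\}\text{ is null for }b;\quad A\text{ is null for }b;\quad A\cup\{\top\}\text{ is null for }a.
\]
So they are all equivalent, which proves the claim.
\end{proof}

\begin{corollary}\label{cor:sufficient}
Let $F$ be any set functor with a normal lax extension. Then $C_{L_0}$ is its greatest normal lax extension in each of the following cases.
\begin{enumerate}
\item Whenever $A$ and $B$ are disjoint null sets for $u\in FX$, we have $u\in F(X\setminus A)$ or $u\in F(X\setminus B)$.
\item Every $u\in FX$ is determined by its null sets and its image in $F1$.
\end{enumerate}
\end{corollary}
\begin{proof}
Suppose that $(a,v,b)$ is a conflict. Then $a\nul v\nul b$. In the second case, Lemma~\ref{lem:null} gives $a=b$. In the first case, $\{\bot\}$ and $\{\top\}$ are both null for $v$, so $v$ is a source or a sink. Then (S3) gives $v=b$ or $v=a$, and a second application gives $a=b$. So there is no conflict.
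\end{proof}

A functor that preserves inverse images has a normal lax extension~\cite{Where} and satisfies the first condition. We thus recover the theorem of~\cite{Relators}, with a formula for the greatest extension. The first condition is strictly more general:

\begin{example}
Let $TX$ be the quotient of $X^3$ that identifies $(x,x,z)$ with $(x,x,z')$. On $T\fl X$, put $[x,y,z]\sq[x',y',z']$ if $x\le x'$, $y\le y'$, and moreover $z\le z'$ in case $x=x'\ne y=y'$. By Lemma~\ref{lem:K}(2), $K_\sq$ is a normal lax extension of~$T$. The null sets for $[x,y,z]$ are the sets that avoid $x$ and~$y$. For distinct $x,y,z$, the set $\{z\}$ is thus null although $[x,y,z]\notin T(X\setminus\{z\})$, so $T$ does not preserve inverse images. But $z$ lies in at most one of two disjoint sets, so $T$ has a greatest normal lax extension.
\end{example}

\section{Case Study: Monotone Neighbourhoods}

The \emph{monotone neighbourhood functor} $\M$ sends $X$ to the set of monotone maps $u$ from the powerset of $X$ to the chain $0<1$, with $(fu)(B)=u(f^{-1}[B])$. It is separated by $\{x,y\}$. The set $\M\{x,y\}$ has six elements: two constants, two principal ultrafilters, the \emph{conjunction} $c$ and the \emph{disjunction}~$d$. Here $c(A)=1$ iff $A$ contains both $x$ and $y$, and $d(A)=1$ iff it contains at least one of them. If $u\in\M X$ is not constant, then $A$ is null for $u$ iff $u(A)=0$ and $u(X\setminus A)=1$.

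The standard lax extension relates $u$ to $v$ along $r$ iff $u(A)\le v(r[A])$ and $v(B)\le u(r^\circ[B])$ for all $A$ and~$B$. It is normal~\cite{MV}, and it is the least lax extension of~$\M$~\cite[Section~4]{Schoen}. We take it as~$L$. Thus $p\pre q$ iff $p(A)\le q(A)$ for all up-sets $A$ and $q(B)\le p(B)$ for all down-sets~$B$.

We work over the single lattice $D=\{\bot,x,y,\top\}$. Let $E\subseteq\M D$ be the equivalence class of $c$ under the preorder~$\nul$. It consists of the non-constant $w$ whose only non-empty null up-set is $\{\top\}$ and whose only non-empty null down-set is~$\{\bot\}$. Explicitly, $w\in E$ iff
\begin{gather*}
 w\{\bot\}=w\{\top\}=0,\qquad w\{x,y,\bot\}=w\{x,y,\top\}=1,\\
 w\{x,\top\}=w\{y,\bot\},\qquad w\{y,\top\}=w\{x,\bot\}.
\end{gather*}
The \emph{type} of $w\in E$ is the pair $(w\{x,\top\},w\{y,\top\})$, and its \emph{rank} $\rho(w)\in\{0,1,2\}$ is the sum of the two entries. The equations show that for $w,w'\in E$, we have $w\pre w'$ iff $w$ and $w'$ have the same type. The ranks of $c$ and $d$ are $0$ and~$2$. An element of rank $1$ is given by
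\[
 m(A)=1\iff\{x,\top\}\subseteq A\ \text{ or }\ \{y,\bot\}\subseteq A .
\]

There are exactly four maximal preorders on $\{0,1,2\}$ in which $0$ and $2$ are incomparable. They make $1$ equivalent to~$0$, equivalent to~$2$, greater than both, or smaller than both. For each such preorder $P$, define a relation on $\M D$ by
\[
 w\sq_Pw'\iff w\nul w',\ \text{ and }\ \rho(w)\mathrel P\rho(w')\text{ in case }w,w'\in E .
\]
Let $K_P=K_{\sq_P}$, where $\mathcal X$ consists of the one set $\{x,y\}$.

\begin{theorem}\label{thm:four}
The four relators $K_P$ are pairwise incomparable normal lax extensions of $\M$, and every normal lax extension of $\M$ lies below one of them. Exactly two of them are symmetric.
\end{theorem}
\begin{proof}
Since $E$ is an equivalence class of $\nul$, the relation $\sq_P$ is a preorder. It contains $\pre$, by Lemma~\ref{lem:null} and the description of $\pre$ on~$E$. By the same lemma, the only distinct elements of $\M\{x,y\}$ related by $\nul$ are $c$ and~$d$, whose ranks are incomparable under~$P$. So $K_P$ is a normal lax extension by Lemma~\ref{lem:K}(2).

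To check stability, let $h\colon D\to D$ be a substitution with $hw\in E$. The set $\{\top\}$ is null for $hw$, while $\{x,\top\}$ and $\{y,\top\}$ are not. So both $x$ and $y$ lie in the image of~$h$. This forces $h$ to be the identity or the transposition of $x$ and~$y$, and both preserve and reflect membership in $E$ and preserve ranks. As $\nul$ is stable, so is~$\sq_P$. Lemma~\ref{lem:K}(3) gives ${\pre_{K_P}}={\sq_P}$ on $\M D$. Since all three ranks occur, the $K_P$ are pairwise incomparable.

Let $L'$ be any normal lax extension. Then ${\pre}\subseteq{\pre_{L'}}\subseteq{\nul}$, so the restriction of $\pre_{L'}$ to $E$ depends only on types. It is invariant under the transposition of $x$ and $y$, which exchanges the two types of rank~$1$ and fixes the other types. Hence, unless $w,w'\in E$ both have rank~$1$, their ranks determine whether $w\pre_{L'}w'$. The induced relation on ranks is therefore a preorder. In it, $0$ and $2$ are incomparable by Lemma~\ref{lem:sourcesink}, so it is contained in one of the four preorders~$P$. Then ${\pre_{L'}}\subseteq{\sq_P}$, and $L'\le K_P$ by Lemma~\ref{lem:K}(1).

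Finally, $K^\dagger r=(K(r^\circ))^\circ$ defines an order-preserving involution on normal lax extensions, which must permute the~$K_P$. Let $\omega\colon D\to D$ exchange $\bot$ and~$\top$. By~\eqref{eq:nat}, $w\pre_{K^\dagger}w'$ iff $\omega w'\pre_K\omega w$. Since $\omega$ preserves $E$ and ranks, $K_P^\dagger=K_{P^\circ}$. Exactly two of the preorders $P$ are symmetric.
\end{proof}

Thus $\M$ has no greatest normal lax extension, and no greatest symmetric one. It does weakly preserve 1/4-iso and 4/4-epi pullbacks~\cite{Where}, so the candidate condition of~\cite{Relators} is not sufficient. Many subfunctors of $\M$ behave better. Recall that $\M$ is a monad under substitution of monotone Boolean functions.

\begin{corollary}\label{cor:submonad}
A subfunctor $F$ of $\M$ has a greatest normal lax extension if $F\{x,y\}$ omits $c$ or~$d$. If $F$ is the functor part of a submonad of $\M$, then this condition is also necessary.
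\end{corollary}
\begin{proof}
Normal lax extensions restrict to subfunctors. An element $u\in FX$ has the same null sets with respect to $F$ and to~$\M$, because $\{0\}$ is a retract of~$2$. Constant elements are recognized by their images in~$F1$. If $u$ is not constant, then its null sets determine each $\chi_Au$ up to the choice between conjunction and disjunction. If one of these is omitted, Corollary~\ref{cor:sufficient}(2) therefore applies.

If a submonad contains $c$ and $d$, then it contains $m$, which is a disjunction of two conjunctions. We have $c\sq_Pm$ for one choice of $P$ and $m\sq_Pd$ for another. A greatest normal lax extension $G$ of $F$ would thus satisfy $c\pre_Gd$, contrary to Lemma~\ref{lem:sourcesink}.
\end{proof}

\begin{example}
The \emph{clique functor} consists of those $u\in\M X$ for which any two sets of value $1$ intersect. It omits $d$, so it has a greatest normal lax extension. It does not preserve inverse images: the majority function on three points depends on all of them, although each singleton is null. In contrast, the free distributive lattice functor is a finitary functor that has normal lax extensions but no greatest one.
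\end{example}

\section{Conclusions}

For finitely separable functors, one explicit relator decides whether a greatest normal lax extension exists, describes it when it does, and detects uniqueness. For arbitrary functors it gives sufficient conditions strictly weaker than preservation of inverse images, and conflicts over finite sets give a necessary condition. The monotone neighbourhood functor shows that a standard system type can have several incompatible maximally permissive notions of bisimulation.

Theorem~\ref{thm:main} leaves undecided those functors that have conflicts, but only over infinite sets. By Theorem~\ref{thm:sharp}, such functors exist and can have a greatest normal lax extension. We do not know a criterion for them that is more informative than Corollary~\ref{cor:general}.

\appendix
\section{Appendix: Proof of Theorem~\ref{thm:sharp}}

The proof of Proposition~\ref{prop:minimal} uses that substituting a bound for a point leaves fewer points. We construct a functor whose elements have an infinite supply of points that control ``gates''. Substituting bounds for finitely many of them does not exhaust the supply, and this makes a safe pair inconsistent when it is used twice.

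\subsection*{The functor}

In this appendix, $D=\fl2=\{\bot,0,1,\top\}$, so that $0$ and $1$ are incomparable. Let $\omega\colon D\to D$ exchange $\bot$ and~$\top$. For a finite set $I$, call $\varphi\colon D^I\to D$ \emph{balanced} if it is monotone, commutes with~$\omega$, and has value $0$ on $\{0,1\}^I$. An element of $D$ amounts to the set of atoms below it, and $q\ge0$ iff $\omega q\not\ge1$. Hence balanced operations correspond bijectively to up-sets $U\subseteq D^I$ disjoint from $\{0,1\}^I$, via
\begin{equation}\label{eq:upset}
 \varphi(\vec d\,)\ge1\iff\vec d\in U,\qquad\qquad\varphi(\vec d\,)\ge0\iff\omega\vec d\notin U .
\end{equation}
Define monotone maps $\tau$ and $\tau'=\omega\tau\omega$ on $D$, and the \emph{gate} $\gamma\colon D^3\to D$, by
\[
\begin{array}{c|cccc}
 q&\bot&0&1&\top\\\hline
 \tau(q)&\bot&1&\bot&1\\
 \tau'(q)&1&1&\top&\top
\end{array}
\qquad\quad
\gamma(y,z,q)=\begin{cases}
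 q&\text{if }y,z\in\{0,1\},\\
 \tau(q)&\text{if }(y,z)=(\bot,\top),\\
 \tau'(q)&\text{if }(y,z)=(\top,\bot),\\
 \top&\text{if $\{y,z\}$ contains $\top$ but not $\bot$},\\
 \bot&\text{if $\{y,z\}$ contains $\bot$ but not $\top$}.
\end{cases}
\]
The pairs $(y,z)$ in the first three cases form an antichain, those in the fourth an up-set, and those in the fifth a down-set. So $\gamma$ is monotone. It also commutes with~$\omega$.

Let $BX=X\times X\times(X^{\mathbb N}/{\approx})$, where $\approx$ is eventual equality. Call $\beta=(p_0,p_1,[\sigma])\in BX$ \emph{generic} if $p_0\ne p_1$ and $\sigma$ is injective from some index on. If $Bf(\beta)$ is generic, then so is~$\beta$. A \emph{valuation} for a generic $\beta$ is a map $e\colon X\to D$ with $e(p_0)=0$, $e(p_1)=1$, and $e(\sigma_m)\in\{0,1\}$ for almost all~$m$.

Given a balanced $\varphi$, a matching tuple $\vec x$ in $X$, and $N\in\mathbb N$, let $\langle\varphi,\vec x\rangle_N$ be the function that sends a valuation $e$ to the eventual value of the sequence
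\[
 q_N=\varphi(e\vec x),\qquad q_{m+1}=\gamma(e\sigma_{2m},e\sigma_{2m+1},q_m)\quad(m\ge N).
\]
We call such functions \emph{circuits} over $\beta$. They are monotone, commute with $\omega$, and send $\{0,1\}$-valued valuations to~$0$. Since $\gamma(y,z,\varphi(\vec d\,))$ is again balanced, we can increase $N$ by absorbing gates into~$\varphi$. In particular, the set of circuits does not depend on the representative~$\sigma$.

Let $FX$ consist of the non-generic $\beta\in BX$ and the pairs $w=(\beta,\xi)$ of a generic $\beta$ and a circuit $\xi$ over it. In both cases, $\beta$ is the \emph{base} of the element. We write $w(e)$ for~$\xi(e)$. A map $f$ acts on bases by~$Bf$. If the new base is generic, the new circuit is $e\mapsto\xi(e\cdot f)$; that is, $\langle\varphi,\vec x\rangle_N$ becomes $\langle\varphi,f\vec x\rangle_N$. Otherwise the circuit is discarded.

This defines a functor. It preserves injections, because valuations extend along injections. It is $\aleph_1$-accessible, because each element lies in $FA$ for a countable set~$A$. On finite sets it agrees with~$B$.

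\subsection*{A normal lax extension}

We use the terms source and sink for $B$ as well. For $w,w'\in F\fl X$ with bases $\beta,\beta'$, put $w\sq w'$ if the following hold.
\begin{enumerate}
\item[(a)] If $\beta$ is a source, then so is $\beta'$. If $\beta'$ is a sink, then so is $\beta$.
\item[(b)] If $\beta$ is a source and $\beta'$ is a sink, then $\beta=\beta'$.
\item[(c)] If $\beta=\beta'$ is a generic element of $BX$, then $w(e)\le w'(e)$ for all valuations $e\colon\fl X\to D$ that preserve the bounds.
\end{enumerate}
This is a preorder. Indeed, if $w\sq w'\sq w''$, where $\beta$ is a source and $\beta''$ is a sink, then $\beta'$ is both by~(a), so the three bases agree by~(b).

The preorder contains $\Barr(\le_X)$. For let $w=\pi_1k$ and $w'=\pi_2k$ with $k\in F(\le_X)$. Then $\beta$ is below $\beta'$ in the first two components and in almost all entries of the third, which gives (a) and~(b). In the situation of~(c), the base of $k$ is generic, and $w(e)=k(e\cdot\pi_1)\le k(e\cdot\pi_2)=w'(e)$.

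Finally, let $w\sq w'$ in $FX$. The bases agree by~(b). If they are generic, then (c) gives $w(e)\le w'(e)$ for all valuations $e\colon X\to D$, and replacing $e$ by $\omega\cdot e$ gives the reverse inequality. So $w=w'$. By Lemma~\ref{lem:K}(2), $K_\sq$ is a normal lax extension.

\subsection*{It is the greatest one}

Fix a generic $\beta=(p_0,p_1,[\sigma])\in BX$ with $\sigma\in X^{\mathbb N}$, and identify $D$ with $\{\bot,p_0,p_1,\top\}\subseteq\fl X$. We only consider $N$ so large that the points $\sigma_m$ with $m\ge2N$ are distinct and lie outside~$D$. For a binary balanced operation $\psi$, put
\[
 [\psi]_N=\bigl(\beta,\langle\psi,(\bot,\top)\rangle_N\bigr)\in F\fl X,
\]
and call $\psi(\bot,\top)$ its \emph{value}. For fixed $N$, elements of different values are distinct.

All four values occur. The constant operation $0$ gives an element of $FX$ of value~$0$. Let $\delta$ fix the bounds and send $0$ and $1$ to~$0$. Then $\psi(y,z)=\delta(z)$ gives a source of value~$\top$, and $\psi(y,z)=\delta(y)$ gives a sink of value~$\bot$. The operation $\gamma(y,z,0)$ gives the value~$1$.

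\begin{lemma}\label{lem:link}
If $\psi_1(\bot,\top)\le\psi_2(\bot,\top)$, then $[\psi_1]_N\mathrel{\Barr(\le_X)}[\psi_2]_N$.
\end{lemma}
\begin{proof}
Let $O\subseteq D\times D$ be the order of $D$, with projections $\pi_1,\pi_2$. Let $f,g$ range over the maps $D\to D$ that fix $0$ and $1$, and abbreviate $\psi_i(f\bot,f\top)$ to $\psi_i(f)$. We claim that
\[
 f\cdot\pi_i\le g\cdot\pi_j\ \text{ in }D^O\qquad\text{implies}\qquad\psi_i(f)\le\psi_j(g).
\]
If $i=j$, then $f\le g$ and the claim is clear. If $(i,j)=(1,2)$, then $f\bot\le0,1$ and $g\top\ge0,1$. Thus $f\bot=\bot$ and $g\top=\top$, whence
\[
 \psi_1(f)\le\psi_1(\bot,\top)\le\psi_2(\bot,\top)\le\psi_2(g).
\]
If $(i,j)=(2,1)$, we obtain $f\top=\bot$ and $g\bot=\top$ in the same way. Applying $\omega$ to the hypothesis then gives
\[
 \psi_2(f)\le\psi_2(\top,\bot)\le\psi_1(\top,\bot)\le\psi_1(g).
\]

Let $U\subseteq D^O$ be the up-set generated by the tuples $f\cdot\pi_i$ with $\psi_i(f)\ge1$. Each generator has an entry $\top$, since otherwise $\psi_i(f)\le0$. So $U$ is disjoint from $\{0,1\}^O$, and it defines a balanced operation~$\kappa$. By the claim, $f\cdot\pi_i\in U$ iff $\psi_i(f)\ge1$. Using this for both $f$ and $\omega\cdot f$ in~\eqref{eq:upset}, we get $\kappa(f\cdot\pi_i)=\psi_i(f)$.

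Now regard $O$ as a subset of $\le_X$. Take the element of $F(\le_X)$ whose base is the image of $\beta$ under the diagonal and whose circuit is $\langle\kappa,(o)_{o\in O}\rangle_N$. Its projections are $[\psi_1]_N$ and $[\psi_2]_N$.
\end{proof}

\begin{lemma}\label{lem:below}
Every normal lax extension $L'$ of $F$ satisfies ${\pre_{L'}}\subseteq{\sq}$.
\end{lemma}
\begin{proof}
Let $w\pre_{L'}w'$ in $F\fl X$, with bases $\beta,\beta'$. Since $F2=B2$, the base of an element is a source iff $\{\bot\}$ is null for the element, and a sink iff $\{\top\}$ is null. So (a) follows from (S4) and Lemma~\ref{lem:null}.

In the situation of (b), both bases lie in $BX$ by~(a). The set $2$ separates $B$. Indeed, suppose that $\sigma_m\ne\sigma'_m$ for infinitely many~$m$. Then either some point occurs in infinitely many of these pairs, or infinitely many of them are pairwise disjoint; in both cases a map into $2$ distinguishes infinitely many of the pairs. If $\beta\ne\beta'$, some substitution therefore maps $w$ and $w'$ to distinct elements of $F2$, contrary to Lemma~\ref{lem:sourcesink}.

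For (c), let $\beta=\beta'\in BX$ be generic. Define $q\mathrel{S_N}q'$ on $D$ to mean that $[\psi]_N\pre_{L'}[\psi']_N$ for some elements of values $q,q'$. By Lemma~\ref{lem:link}, this then holds for all such elements, and $S_N$ is a preorder containing the order of~$D$. Substitute $(0,0)$, $(\bot,\top)$ or $(\top,\bot)$ for $(\sigma_{2N},\sigma_{2N+1})$, fixing all other points, and absorb the first gate. This shows that
\[
 q\mathrel{S_N}q'\quad\text{implies}\quad q\mathrel{S_{N+1}}q',\qquad\tau(q)\mathrel{S_{N+1}}\tau(q'),\qquad\tau'(q)\mathrel{S_{N+1}}\tau'(q').
\]
Consequently, $0\mathrel{S_N}1$ implies $0\mathrel{S_{N+1}}1\mathrel{S_{N+1}}\bot$, and $1\mathrel{S_N}0$ implies $\top\mathrel{S_{N+1}}1\mathrel{S_{N+1}}0$. Both conclusions put a source below a different sink, which is impossible. If $q\not\le q'$, then either $0\le q$ and $q'\le1$, or $1\le q$ and $q'\le0$. It follows that $S_N$ is exactly the order of~$D$.

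Now let $e$ be a valuation that preserves the bounds. By absorbing gates, write the circuits of $w$ and $w'$ with a common index $N$, so large that $T=\{\sigma_m\mid m\ge2N\}$ avoids both argument tuples and $e[T]\subseteq\{0,1\}$. Let $h\colon\fl X\to\fl X$ be the identity on $T$ and agree with $e$ elsewhere. This substitution fixes~$\beta$, and it sends all arguments into~$D$. Since valuations fix $0$ and $1$, such arguments can be absorbed into the operation as constants. Thus $hw$ and $hw'$ have the form $[\psi]_N$ and $[\psi']_N$, with values $w(e)$ and~$w'(e)$. Hence $w(e)\mathrel{S_N}w'(e)$, that is, $w(e)\le w'(e)$.
\end{proof}

By Lemma~\ref{lem:K}(1), $K_\sq$ is the greatest normal lax extension of~$F$.

\subsection*{A safe pair outside it}

Take $L=L_0$. Let $w=[\psi]_N$ and $w'=[\psi']_N$ have values $0$ and $1$, over some generic base $\beta\in BX$. Then (c) fails, so $w\not\sq w'$. We show that $w\safe w'$.

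Let $h\colon\fl X\to\fl Y$ be a substitution, and let $s\pre hw$ and $hw'\pre t$ for a source $s$ and a sink~$t$. By Lemma~\ref{lem:below}, $s\sq hw$ and $hw'\sq t$. Since $hw$ and $hw'$ have the same base, (a) and (b) show that all four elements have the same base, and that it lies in~$BY$. If this base is not generic, then $s=t$, as required.

Suppose that it is generic. Then $h(p_0)$ and $h(p_1)$ are distinct points of~$Y$, so $h$ preserves the bounds. Choose a valuation $e\colon\fl Y\to D$ that preserves the bounds and maps $Y$ into $\{0,1\}$. The value $s(e)$ does not depend on $e(\bot)$, so comparison with a $\{0,1\}$-valued valuation gives $s(e)\ge0$. Dually, $t(e)\le0$. Let $\theta\colon D\to D$ be the composite of the maps $\gamma(eh\sigma_{2m},eh\sigma_{2m+1},-)$ for $m\ge N$, almost all of which are identities. By~(c),
\[
 0\le s(e)\le(hw)(e)=\theta(0),\qquad\qquad\theta(1)=(hw')(e)\le t(e)\le0 .
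\]
The second inequality shows that $\theta$ is not the identity. Considering its last non-identity factor, we see that its image lies in $\{\bot,1\}$ or in $\{1,\top\}$. The former contradicts $\theta(0)\ge0$, and the latter contradicts $\theta(1)\le0$. So the generic case does not occur, and $w\safe w'$.

If $C_{L_0}$ were a lax extension, it would be normal by Theorem~\ref{thm:main}, and Lemma~\ref{lem:below} would give ${\safe}=C_{L_0}(\le_X)\subseteq{\sq}$. The pair $(w,w')$ shows that this is false. \qed

\end{document}
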